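\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cov}{D\overset{f}{\Longrightarrow}D}

\begin{document}
\begin{frontmatter}
\title{What survives of a normally hyperbolic invariant manifold: a converse to Floer's persistence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $C^0$ perturbation can destroy a normally hyperbolic invariant manifold $\Lambda$. By theorems of Floer and of Sp\'olnik and Capi\'nski, the cohomology of $\Lambda$ still injects into that of the remaining invariant set $K$. We give an exact description of what survives. The projection $K\to\Lambda$ can be made to factor, up to homotopy, through a given map $X\to\Lambda$ if and only if the fibrewise join of $X$ with the unstable sphere bundle has a section. We also show that the cohomology of $\Lambda$ is a ring retract of that of $K$ for flows, and for maps whenever the cohomology of $K$ is finitely generated. If $K$ is a connected manifold of the same dimension as $\Lambda$, then $K\to\Lambda$ is a homology equivalence for all local coefficients. For saddles with enough stable directions, every such equivalence of smooth manifolds occurs under a covering relation.
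\end{abstract}

\begin{keyword}
normally hyperbolic invariant manifolds, covering relations, Conley index theory, fibrewise join, acyclic maps
\MSC[2010] 37D10, 37B30, 55R70, 57R80
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper determines which topological properties of a normally hyperbolic invariant manifold (NHIM) pass to the invariant set left after its breakdown. We begin with the background.

Let $f_0$ be a diffeomorphism of a manifold $\mathcal M$. A closed invariant submanifold $\Lambda$ is \emph{normally hyperbolic} if there is an invariant splitting
\[
T_\Lambda\mathcal M=T\Lambda\oplus E^u\oplus E^s
\]
in which $E^u$ is expanded and $E^s$ is contracted, at rates dominating those on $T\Lambda$. Such manifolds persist under $C^1$-small perturbations \cite{Fen,HPS}, and Ma\~n\'e \cite{Mane} proved the converse. When the rate conditions fail, the manifold can degenerate into a set that is not a manifold \cite{JK}.

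Floer \cite{Fl1,Fl2} discovered that part of the topology survives anyway. After a $C^0$-small perturbation, $H^*(\Lambda)$ injects into the cohomology of the maximal invariant set $K$ near $\Lambda$. Capi\'nski and Kubica \cite{CK} replaced smallness by a covering relation and showed that $K$ meets every normal fibre. Sp\'olnik and Capi\'nski \cite{SC} recently obtained Floer's injection under the same hypothesis.

These theorems are lower bounds, and they leave two questions open. Which other properties of $\Lambda$ survive? And if $K$ is again a manifold, which manifold can it be?

We answer the first question by a necessary and sufficient condition (Theorem \ref{thm:lift}). It involves only the space $\Lambda$ and its unstable bundle, and not the dynamics on $\Lambda$. It shows, for instance, that no higher homotopy group of a saddle-type NHIM survives. It also shows that the answer depends on the number of unstable directions.

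The answer to the second question is a rigidity theorem. For flows, and for maps with finitely generated $H^*(K)$, Floer's subring is a ring retract (Theorem \ref{thm:ring}). This gives an \emph{upper} bound: a connected manifold $K$ of dimension $\dim\Lambda$ has exactly the homology of $\Lambda$, with all local coefficients. No hyperbolicity of $K$ is assumed, and the statement has a converse (Theorem \ref{thm:mfd}). For example, a normally hyperbolic $S^3$ can turn into the Poincar\'e sphere, but never into a lens space with nontrivial fundamental group.

Several ideas come from earlier work. The action of cohomology on the Conley index is due to Floer and was developed for maps on bundles in \cite{SC}. For flows, Theorem \ref{thm:ring} can also be extracted from Floer's module structure, although we have not seen it stated. Our transfer is modelled on Dold's \cite{Dold} and uses the index map of Robbin and Salamon \cite{RS}; the key new property is the factorization formula \eqref{eq:mix}. Homotopical descriptions of the zero sets of perturbed maps were studied by Franek and Kr\v c\'al \cite{FK}. Fibrewise suspensions enter Lusternik--Schnirelmann theory in \cite{SST} and critical point theory in \cite{MV}. Theorem \ref{thm:mfd} is a dynamical analogue of the homological rigidity of exact Lagrangians in cotangent bundles \cite{FSS,Ab}.

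Section \ref{sec:main} states the results and gives examples. Section \ref{sec:prelim} collects preliminaries. The transfer is constructed in Section \ref{sec:transfer}, the main theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:concl} concludes.

\section{Statement of the main results}\label{sec:main}

Let $\Lambda$ be a closed connected smooth manifold of dimension $c\ge1$. Let $E^u,E^s$ be smooth Euclidean vector bundles over $\Lambda$, of ranks $u$ and $s$. No orientability is assumed. Points of $E=E^u\oplus E^s$ are written $(\theta;x,y)$, and all bundle projections to $\Lambda$ are denoted by $\pi$. Put
\[
D=\{|x|\le1,\ |y|\le1\},\qquad D^-=D\cap\{|x|=1\},\qquad D^+=D\cap\{|y|=1\}.
\]
For a continuous $f:D\to E$, let $K=K(f)$ be the set of points lying on full orbits of $f$ in $D$.

\begin{definition}[cf. \cite{CK,SC}]
We write $\cov$, with \emph{base map} $\eta:\Lambda\to\Lambda$, if there is a homotopy $h_t:D\to E$ such that
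\[
h_0=f,\quad h_t(D^-)\cap D=\emptyset,\quad h_t(D)\cap D^+=\emptyset,\quad
h_1(\theta;x,y)=(\eta(\theta);A_\theta x,0),
\]
where $A_\theta$ is linear and $|A_\theta x|>|x|$ for $x\ne0$. The covering is \emph{strict} if, in addition,
\[
h_t(D^-)\subset\{|x|>1\},\qquad h_t(D)\subset\{|x|>1\}\cup\{|y|<1\}.
\]
\end{definition}

If $\Lambda$ is a NHIM of $f_0$, we identify $E$ with a tubular neighbourhood as in Section \ref{sec:nhim}. Every continuous map $C^0$-close to $f_0$ then satisfies a strict covering relation with $\eta=f_0|_\Lambda$.

Let $p:X\to\Lambda$ be a map from a CW complex. A set $Y\subset E$ \emph{lifts to $X$} if $\pi|_Y\simeq p\circ\ell$ for some map $\ell:Y\to X$. The usual lower bounds on the topology of $K$ are statements that $K$ does not lift to a suitable $X$. To say that a cohomology class stays nonzero on $K$, or that a bundle stays nontrivial, take the homotopy fibre of its classifying map. To bound the Lusternik--Schnirelmann category of $\pi|_K$, take a Ganea fibration.

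\begin{definition}
Let $V$ be a Euclidean vector bundle over $\Lambda$, with disc bundle $B(V)$ and sphere bundle $S(V)$. The \emph{fibrewise join} of $X$ and $S(V)$ is
\[
X^V=B(p^*V)\cup_{S(p^*V)}S(V),
\]
glued along the natural map $S(p^*V)\to S(V)$. Let $q:X^V\to\Lambda$ be its projection. A \emph{$V$-section} of $p$ is a map $\sigma:B(V)\to X^V$ which is the identity on $S(V)$ and satisfies $q\sigma\simeq\pi$ relative to $S(V)$.
\end{definition}

For $V=0$ this is a homotopy section of $p$. In general, passing from $X$ to $X^V$ suspends the homotopy fibre $\operatorname{rank}V$ times.

\begin{theorem}\label{thm:lift}
Let $p:X\to\Lambda$ be a map from a CW complex.
\begin{enumerate}
\item[(1)] Suppose that $\cov$ strictly and that $\eta$ is a homotopy equivalence. If $K(f)$ lifts to $X$, then $p$ has an $E^u$-section.
\item[(2)] Suppose that $\Lambda$ is a NHIM of a smooth diffeomorphism $f_0$ and that $p$ has an $E^u$-section. Then there are smooth maps $f$ for which $K(f)$ lifts to $X$, arbitrarily $C^0$-close to $f_0$ and equal to $f_0$ outside an arbitrarily small neighbourhood of $\Lambda$. If $E^u$ is isomorphic to a subbundle of $E^s$, they can be chosen to be diffeomorphisms.
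\end{enumerate}
\end{theorem}

Thus \emph{the property of not lifting to $X$ survives all $C^0$-small perturbations if and only if $p$ has no $E^u$-section}. If $E^s$ embeds in $E^u$, the criterion for diffeomorphisms is obtained by applying the theorem to inverses. So diffeomorphisms are covered whenever one of the two bundles embeds in the other. This includes trivial bundles, where the criterion is the existence of an $\R^{\min(u,s)}$-section. It also includes symplectic NHIMs, where $E^u\cong E^s$.

In particular, the optimal lower bound for the normalized category of $\pi|_K$ is the least $m$ for which the $m$-th Ganea fibration of $\Lambda$ has an $E^u$-section. This is a variant of the invariants of \cite{SST}. Here are three concrete consequences, in which ``perturbation'' means a map as in Theorem \ref{thm:lift}(2).

\begin{corollary}\label{cor:ex}
\begin{enumerate}
\item[(a)] If $u\ge1$, then for some perturbations $K$ has a neighbourhood $N$ such that every map $S^k\to N$, $k\ge2$, is null-homotopic in $E$.
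\item[(b)] Let $\Lambda=S^1$ and let $E^u$ be trivial. If $u=1$, then under the hypotheses of Theorem \ref{thm:lift}(1) every neighbourhood of $K$ contains a loop of degree one over $\Lambda$. If $u=2$, this fails for some perturbations.
\item[(c)] If $\Lambda=S^2$ and $u=1$, then for some perturbations $K$ lifts to a torus mapped to $S^2$ with degree one.
\end{enumerate}
\end{corollary}

We turn to rigidity. Throughout, $H^*$ is Alexander--Spanier cohomology and $R$ is a commutative ring.

\begin{theorem}\label{thm:ring}
Suppose that $\cov$ and that $\eta^*$ is an automorphism of $H^*(\Lambda;R)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $H^*(K;R)$ is a finitely generated $R$-module;
\item[(b)] $f|_K:K\to K$ is homotopic to the identity.
\end{enumerate}
Then there is a homomorphism of graded $R$-algebras $\tau:H^*(K;R)\to H^*(\Lambda;R)$ with $\tau\circ\pi^*=\id$.
\end{theorem}

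The degree hypotheses of \cite{SC} imply our hypothesis on $\eta$, with $R=\Q$ or $\Z_2$. Condition (b) holds when $f$ is a time shift of a flow $\phi_t$. Indeed, $K\subset\inte D$, so for small $|t|$ the $f$-invariant set $\phi_t(K)$ lies in $D$, and hence in $K$.

The alternative (a) or (b) cannot be dropped. In Corollary \ref{cor:ex}(c) the generator of $H^2(S^2;\Q)$ pulls back to a product of two classes of degree one, so no $\tau$ exists. Those invariant sets therefore have infinite-dimensional rational cohomology, and cannot be produced by flows.

A map is \emph{acyclic} if it induces an isomorphism on homology with coefficients in every local system on its target.

\begin{theorem}\label{thm:mfd}
\begin{enumerate}
\item[(1)] Suppose that $\cov$ and that $\eta$ is a homotopy equivalence. If $K$ is a closed connected topological $c$-manifold, then $\pi:K\to\Lambda$ is acyclic.
\item[(2)] Let $u\ge1$ and $s\ge c+3$. Let $p:M\to\Lambda$ be an acyclic map from a closed smooth $c$-manifold. Then there is a strict covering $\cov$, with $\eta=\id$, such that $K$ is an embedded copy of $M$ and $\pi|_K\simeq p$.
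\item[(3)] In (2), suppose also that the Whitehead group of $\pi_1(\Lambda)$ vanishes. Then $f$ can be chosen as the time-one map of a smooth vector field arbitrarily $C^0$-close to
\[
\xi_0:\qquad \dot\theta=0,\quad \dot x=x,\quad \dot y=-y,
\]
for which $K$ is a normally hyperbolic manifold of equilibria.
\end{enumerate}
\end{theorem}

In (1), if $K$ is simply connected then it is homotopy equivalent to $\Lambda$. For $\Lambda=S^c$, $u\ge1$ and $s\ge c+3$, the closed connected smooth $c$-manifolds that arise from $C^0$-small perturbations of $\xi_0$ are exactly the integral homology spheres. They include all exotic spheres.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orbit segments}

When convenient, we extend $f$ to $E$ by composing it with the fibrewise radial retraction onto $D$. Put
\[
D_n=\{z: z,f(z),\dots,f^n(z)\in D\},\qquad D_n^-=\{z\in D_n: f^n(z)\in D^-\}.
\]
The compact sets $f^n(D_{2n})$ decrease to $K$. Hence, for every neighbourhood $N$ of $K$,
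\begin{equation}\label{eq:seg}
f^k(D_n)\subset N\quad\text{whenever $k$ and $n-k$ are large.}
\end{equation}
By compactness, also $K(f')\subset N$ for all $f'$ uniformly close to $f$ on $D$.

\subsection{Lifts and vector bundles}

If a compact set $Y\subset E$ lifts to $X$, then so does a neighbourhood of $Y$. Indeed, the lift takes values in a finite subcomplex, and both this subcomplex and $\Lambda$ are absolute neighbourhood retracts.

Let $g_t:Y\to\Lambda$ be a homotopy on a compact metric space, and let $V$ be a Euclidean bundle. Then there are isometries
\begin{equation}\label{eq:transport}
T_t(z):V_{g_1(z)}\to V_{g_t(z)},\qquad T_1=\id,
\end{equation}
which are continuous in $(t,z)$ and equal to the identity wherever the homotopy is stationary. To obtain them, embed $V$ in a trivial bundle and compose the orthogonal parts of the projections between nearby fibres.

\subsection{Cohomology}

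We allow coefficients in local systems $\cL$ of $R$-modules on $E$. We identify the local systems, and the cohomology, of $\Lambda$, $D$ and $E$. We use the following standard facts \cite{Br}.
\begin{itemize}
\item For a compact pair, $H^*(Y,Y';\cL)=H^*_c(Y\setminus Y';\cL)$.
\item Extension by zero from an open subset is linear over the cohomology of the ambient space, and commutes with pull-back by proper maps.
\item A class on a compact subset of $E$ extends to a compact neighbourhood, and any two extensions agree on a smaller one.
\end{itemize}

A \emph{Thom class} is a class $U\in H^u(D,D^-;\mathcal O)$, where $\mathcal O$ is a local system with stalk $R$, which restricts to a generator on every fibre. Thom classes exist, and any two correspond under a unique isomorphism of their coefficient systems. The map $w\mapsto w\smile U$ is an isomorphism
\[
H^*(D;\cL)\to H^{*+u}(D,D^-;\cL\otimes\mathcal O).
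\]

\subsection{Acyclic maps}

A map of connected CW complexes is acyclic if and only if its homotopy fibre has the integral homology of a point. Such a map is onto on $\pi_1$. It is a homotopy equivalence if it is also injective on $\pi_1$. See \cite{HH}.

\begin{lemma}\label{lem:join}
If $p:X\to\Lambda$ is acyclic and $\operatorname{rank}V\ge1$, then $q:X^V\to\Lambda$ is a weak homotopy equivalence. In particular, $p$ has a $V$-section.
\end{lemma}
\begin{proof}
Let $F$ be the homotopy fibre of $p$. The map $S(p^*V)\to S(V)$ is the pull-back of $p$ along a fibration. It therefore has homotopy fibre $F$ and is acyclic over each component. By excision, the inclusion $i:X\to X^V$ is acyclic, and so is onto on $\pi_1$.

Up to homotopy, $F\to X$ factors through $S(p^*V)$, by a map that becomes null-homotopic in $S(V)$. Hence $i$ kills the image of $\pi_1(F)$, which is the kernel of $p_*$. Since $p=qi$, the map $q$ is an isomorphism on $\pi_1$. It is also an isomorphism on homology with local coefficients, because $p$ and $i$ are. So it is a weak equivalence. The last claim follows because $(B(V),S(V))$ is a CW pair.
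\end{proof}

\subsection{Normally hyperbolic manifolds}\label{sec:nhim}

Let $\Lambda$ be a smooth NHIM of $f_0$. Choose an adapted metric, smooth approximations of the invariant bundles, and the associated tubular neighbourhood $E$. Rescale the norms so that $D$ is small. On $D$ the map $f_0$ is then close to its normal linearization, which is almost block diagonal, expands $x$ and contracts $y$. Hence $K(f_0)=\Lambda$, and $f_0$ satisfies a strict covering relation with base map $f_0|_\Lambda$ (compare \cite{CK}). The same holds for $f_0^{-1}$ with $x$ and $y$ interchanged. Strict covering is a $C^0$-open condition.

\begin{lemma}\label{lem:linear}
There are smooth diffeomorphisms $f_1$, arbitrarily $C^1$-close to $f_0$ and equal to it outside an arbitrarily small neighbourhood of $\Lambda$, with $K(f_1)=\Lambda$ and the following property. Near $\Lambda$, in suitable tubular coordinates, $f_1$ is a bundle automorphism
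\begin{equation}\label{eq:L}
L(\theta;x,y)=(\eta(\theta);A_\theta x,B_\theta y),\quad |A_\theta x|\ge\mu|x|,\quad |B_\theta y|\le\mu^{-1}|y|,\quad \mu>1 .
\end{equation}
\end{lemma}
\begin{proof}
Take smooth bundles $\delta$-close to the invariant ones, and use their exponential tubular coordinates. Let $L$ be the block diagonal part of the normal derivative of $f_0$. Then $f_0^{-1}L$ fixes $\Lambda$ pointwise, and its derivative along $\Lambda$ is $O(\delta)$-close to the identity.

Write $f_0^{-1}L(z)=\exp_z w(z)$, and multiply $w$ by a cut-off function of $\operatorname{dist}(z,\Lambda)/r$. Since $w$ vanishes on $\Lambda$, for small $r$ this gives a diffeomorphism $k$ that is $O(\delta)$-close to the identity in $C^1$. Put $f_1=f_0k$.

By \cite[Theorem 4.1]{HPS}, the maximal invariant set of $f_1$ in a fixed neighbourhood of $\Lambda$ is a manifold diffeomorphic to $\Lambda$. It contains $\Lambda$, so it equals $\Lambda$. For small $\delta$, that neighbourhood contains $K(f_1)$.
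\end{proof}

\section{A transfer for the Conley index}\label{sec:transfer}

In this section $\cov$, not necessarily strictly. We construct a map from the cohomology of $K$ back to that of $\Lambda$, and show that it factorizes on classes observed at distant times.

Put $O_n=D_n\setminus D_n^-$. If $z\in O_n$, then the points $f(z),\dots,f^n(z)$ lie in neither $D^-$ nor $D^+$, so they lie in $\inte D$. Thus $O_n$ is open in $O_0=D\setminus D^-$. The map $f^m:O_m\to O_0$ is proper, and the preimage of $O_n$ under it is $O_{m+n}$. Let
\[
e_n:H^*(D_n,D_n^-)\to H^*(D,D^-)
\]
be extension by zero. For $a\in H^*(D_n;\cL)$ and $v\in H^*(D,D^-;\cL')$, define
\[
P_n(a)v=e_n(a\smile f^{n*}v)\in H^*(D,D^-;\cL\otimes f^{n*}\cL').
\]
The operator $I=P_1(1)$ is the index map of the pair $(D,D^-)$. The two properties of extension by zero recalled above give
\begin{equation}\label{eq:comp}
P_m(a)P_n(b)=P_{m+n}(a\smile f^{m*}b),
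\end{equation}
where both factors on the right are restricted to $D_{m+n}$. In particular, $P_n(1)=I^n$.

\begin{lemma}
If $U$ is a Thom class, then so is $IU$.
\end{lemma}
\begin{proof}
Let $Y=\bigcup_t h_t(D)$ and $Y'=Y\setminus\inte D$. Since $Y$ misses $D^+$, the set $Y\setminus Y'=Y\cap O_0$ is closed in $O_0$. Hence $U$ restricts to a class $U_Y\in H^u(Y,Y';\mathcal O)$.

The maps $h_t:(D,D^-)\to(Y,Y')$ form a homotopy of pairs, and $h_0^*U_Y=IU$. On a fibre, $h_1$ is the projection to $x$ followed by the expanding isomorphism $A_\theta$. So $h_1^*U_Y$ restricts to a generator on every fibre.
\end{proof}

We can therefore define $\tau_n:H^*(D_n;\cL)\to H^*(D;\cL)$ by
\[
P_n(a)U=\tau_n(a)\smile I^nU .
\]
This map preserves degrees and is natural in $\cL$. By naturality in the coefficients, it does not depend on the choice of $U$. It satisfies $\tau_n(1)=1$, and it is linear on both sides over classes coming from $D$.

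\begin{lemma}\label{lem:markov}
For $a\in H^*(D_m;\cL)$ and $b\in H^*(D_n;\cL')$,
\[
\tau_{m+n}(a\smile f^{m*}b)=\tau_m(a)\smile f^{m*}\tau_n(b).
\]
\end{lemma}
\begin{proof}
Use \eqref{eq:comp}, and compute $\tau_m$ with the Thom class $I^nU$:
\begin{align*}
P_{m+n}(a\smile f^{m*}b)U&=P_m(a)\big(\tau_n(b)\smile I^nU\big)
=P_m\big(a\smile f^{m*}\tau_n(b)\big)I^nU\\
&=\tau_m\big(a\smile f^{m*}\tau_n(b)\big)\smile I^{m+n}U .
\end{align*}
The class $f^{m*}\tau_n(b)$ is defined on all of $E$, so it can be taken out of $\tau_m$.
\end{proof}

From now on we work in one of two settings. Either the coefficients are constant and $\eta^*$ is an automorphism of $H^*(\Lambda;R)$, or the coefficients are arbitrary and $\eta$ is a homotopy equivalence. In both, $f^*:H^*(E;\cL)\to H^*(E;f^*\cL)$ is bijective.

\begin{proposition}\label{prop:tau}
There are homomorphisms $\tau:H^*(K;\cL)\to H^*(\Lambda;\cL)$, natural in $\cL$, with $\tau\pi^*=\id$ and $\tau f^*=f^*\tau$. For every compact neighbourhood $N$ of $K$ there is an $m$ such that
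\begin{equation}\label{eq:mix}
\tau(a\smile f^{m*}b)=\tau(a)\smile f^{m*}\tau(b)
\end{equation}
for all classes $a,b$ on $K$ that extend to $N$.
\end{proposition}
\begin{proof}
Extend $a$ to a class $\tilde a$ on a compact neighbourhood $N$. By \eqref{eq:seg}, choose $k\le n$ with $f^k(D_n)\subset N$. Define $\tau(a)$ by
\[
f^{k*}\tau(a)=\tau_n(f^{k*}\tilde a).
\]
Lemma \ref{lem:markov}, with one of the two factors equal to $1$, shows that the result is unchanged when $(k,n)$ is replaced by $(k,n+1)$ or by $(k+1,n+1)$. So it does not depend on $(k,n)$. It does not depend on $\tilde a$ either, since two extensions agree near $K$.

Naturality and $\tau\pi^*=\id$ follow from the corresponding properties of $\tau_n$. The class $f^*\tilde a$ extends $f^*a$, so for large $k$ and $n-k$ we have $f^{k*}\tau(f^*a)=f^{(k+1)*}\tau(a)$. This gives $\tau f^*=f^*\tau$.

Finally, choose $k$ with $f^k(D_{2k})\subset N$, and put $m=2k$. The class $\tilde a\smile f^{m*}\tilde b$ is defined on the neighbourhood $N\cap f^{-m}(N)$ of $K$, which contains $f^k(D_{2m})$. By Lemma \ref{lem:markov},
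\begin{align*}
f^{k*}\tau(a\smile f^{m*}b)&=\tau_{2m}\big(f^{k*}\tilde a\smile f^{m*}f^{k*}\tilde b\big)
=\tau_m(f^{k*}\tilde a)\smile f^{m*}\tau_m(f^{k*}\tilde b)\\
&=f^{k*}\big(\tau(a)\smile f^{m*}\tau(b)\big).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:mult}
If all classes on $K$ extend to one fixed compact neighbourhood, then $\tau(a\smile b)=\tau(a)\smile\tau(b)$ for all $a,b$.
\end{corollary}
\begin{proof}
A single $m$ now works in \eqref{eq:mix} for all classes. Apply it to $f^{m*}a$ and $b$:
\[
f^{m*}\tau(a\smile b)=\tau(f^{m*}a\smile f^{m*}b)=f^{m*}\big(\tau(a)\smile\tau(b)\big).
\]
The claim follows because $f^{m*}$ is injective on the cohomology of $E$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first outline the proof of Theorem \ref{thm:lift}. A $V$-section amounts to a fibrewise self-map of $V$ whose zero set lifts to $X$. A strict covering produces such a map whose zeros have long orbits in $D$, and these orbits pass close to $K$. Conversely, from such a map we build a fibrewise horseshoe whose invariant set lies near the zero set. We then deduce the rigidity statements from Section \ref{sec:transfer}, and finally prove their converse.

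\subsection{Sections and zero sets}

Call a continuous map $\varphi:V\to V$ \emph{admissible} if $\pi\varphi=\pi$ and $\varphi$ is the identity outside a compact set. Let $Z(\varphi)$ be the preimage of the zero section.

\begin{lemma}\label{lem:zero}
The map $p$ has a $V$-section if and only if $Z(\varphi)$ lifts to $X$ for some admissible $\varphi$. If $V$ is smooth, $\varphi$ can be chosen smooth.
\end{lemma}
\begin{proof}
Let $\sigma$ be a $V$-section, and let $\hat q:X^V\to B(V)$ be the natural map covering $q$. Using \eqref{eq:transport}, transport $\hat q\sigma(v)$ to $V_{\pi(v)}$ along the homotopy $q\sigma\simeq\pi$. This gives a fibre-preserving map on $B(V)$ which is the identity on $S(V)$. Extend it by the identity to an admissible $\varphi$. Then $Z(\varphi)=\sigma^{-1}(X)$, and $\sigma$ restricts to a lift of this set.

Conversely, suppose that $Z(\varphi)$ lifts. After conjugating by a scaling, assume that $\varphi(v)=v$ for $|v|\ge1/2$. Choose $\delta\in(0,1/4)$ so small that $N=\{|\varphi|\le2\delta\}$ has a lift $\ell$. Let $g_t$ be a homotopy on $N$ from $p\ell$ to $\pi$, with isometries $T_t$ as in \eqref{eq:transport}. On $B(V)$ define
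\[
\sigma=\begin{cases}
\big(\ell,\ T_0\varphi/\delta\big)\in B(p^*V)&\text{if }|\varphi|\le\delta,\\
T_{|\varphi|/\delta-1}\,\varphi/|\varphi|\in S(V)&\text{if }\delta\le|\varphi|\le2\delta,\\
\varphi/|\varphi|\in S(V)&\text{if }|\varphi|\ge2\delta.
\end{cases}
\]
This map is continuous and is the identity on $S(V)$. Running the remainder of $g_t$ deforms $q\sigma$ to $\pi$ relative to $S(V)$. Finally, the zero set of a close smooth approximation of $\varphi$ lies in $N$, so it lifts too.
\end{proof}

\subsection{Necessity of the criterion}

\begin{lemma}\label{lem:psi}
If $\cov$ strictly, then for every $n$ there is an admissible $\varphi:E^u\to E^u$ with $Z(\varphi)\subset D_n$.
\end{lemma}
\begin{proof}
We construct, by induction on $n$, a fibre-preserving map $\psi:D\to E^u$ which equals $x$ on $D^-$ and whose zeros lie in $D_n$. For $n=0$, take $\psi=x$.

Given $\psi$, extend it by $x$ to the set $D\cup\{|x|\ge1\}$. By strictness, this set contains every $h_t(D)$. Let $T_t$ be the isometries \eqref{eq:transport} for the homotopy $\pi h_t$ and the bundle $E^u$. Put
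\[
\psi_t(z)=A_{\pi(z)}^{-1}\,T_t(z)^{-1}\,\psi(h_t(z))\in E^u_{\pi(z)} .
\]
On $D^-$ no $\psi_t$ vanishes, and $\psi_1=x$ there. So the compact set
\[
Y=\{z\in D:\psi_t(z)=0\text{ for some }t\}
\]
misses $D^-$. Choose a continuous $\beta:D\to[0,1]$ equal to $0$ on $Y$ and to $1$ on $D^-$, and put $\psi'(z)=\psi_{\beta(z)}(z)$. Then $\psi'=x$ on $D^-$. If $\psi'(z)=0$, then $z\in Y$, so $\beta(z)=0$ and $\psi(f(z))=0$. Hence $z\in D_{n+1}$, which completes the induction.

To obtain $\varphi$, restrict $\psi$ to $\{y=0\}$ and extend it by the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}(1)]
Some neighbourhood $N$ of $K$ has a lift $\ell$. Choose $n$ with $f^n(D_{2n})\subset N$, and an admissible $\varphi$ with $Z(\varphi)\subset D_{2n}$. Since $\pi f\simeq\eta\pi$ on $D$, on $Z(\varphi)$ we have
\[
p\,\ell f^n\simeq\pi f^n\simeq\eta^n\pi .
\]
Let $\zeta$ be a homotopy inverse of $\eta^n$. Pulling back $\varphi$ gives an admissible self-map of $\zeta^*E^u$, with zero set
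\[
\{(\theta,v):v\in Z(\varphi),\ \pi(v)=\zeta(\theta)\}.
\]
The map $(\theta,v)\mapsto\ell f^n(v)$ is a lift of this set, because $\eta^n\zeta\simeq\id$. The maps $A_\theta$ give an isomorphism $E^u\cong\eta^*E^u$, and hence $\zeta^*E^u\cong\zeta^*(\eta^n)^*E^u\cong E^u$. Lemma \ref{lem:zero} completes the proof.
\end{proof}

\subsection{Sufficiency of the criterion}

\begin{lemma}\label{lem:horseshoe}
Let $L$ be as in \eqref{eq:L}, and let $p$ have an $E^u$-section. Then there is a smooth $F:E\to E$, covering $\eta$ and equal to $L$ outside a compact set, such that the union of the bounded full orbits of $F$ lifts to $X$. If $E^u$ embeds in $E^s$, then $F$ can be chosen to be a diffeomorphism.
\end{lemma}
\begin{proof}
Take a smooth admissible $\varphi$ whose zero set lifts. After conjugating by a scaling, we may assume that $\varphi$ maps $\{|x|\le1/4\}$ into itself and is the identity outside this set. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1/4,1/4]$ and to $0$ outside $(-1/2,1/2)$.

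\emph{Step 1: folding.} We construct a smooth fibre-preserving $g:E\to E$, equal to the identity outside a compact subset of $\inte D$, such that
\begin{equation}\label{eq:g}
g(D)\subset D,\qquad E^u\cap g^{-1}(E^s)=Z(\varphi).
\end{equation}
If invertibility is not required, take
\[
g(\theta;x,y)=\big(\theta;\ x+\chi(|y|)(\varphi(x)-x),\ y\big).
\]

Now let $j:E^u\to E^s$ be a smooth injective bundle map of norm at most one. Consider the following two consecutive families of fibre-preserving maps $E^u\to E$:
\[
x\mapsto\big(x,\ t\chi(|x|)jx\big),\qquad
x\mapsto\big((1-t)x+t\varphi(x),\ \chi(|x|)jx\big),\qquad t\in[0,1].
\]
The first family consists of graphs. The second also consists of embeddings. Indeed, for $|x|\le1/4$ the second component is $jx$ and the first has norm at most $1/4$, while for $|x|>1/4$ the first component is $x$.

Only points with $|x|\le1/2$ move, and they move inside $\inte D$. Extend the velocity of this isotopy to a time-dependent vertical vector field with compact support in $\inte D$. Its flow gives a diffeomorphism $g$ with $g(x,0)=(\varphi(x),\chi(|x|)jx)$, so \eqref{eq:g} holds.

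\emph{Step 2: squeezing.} For $\lambda>0$, let $G$ be the time-$\lambda$ map of $\kappa\xi_0$. Here $\kappa:E\to[0,1]$ is smooth, compactly supported, and equal to $1$ on a set so large that $G$ agrees on $L(D)$ with the time-$\lambda$ map of $\xi_0$. Then
\[
G(\theta;x,y)=(\theta;ax,a^{-1}y),
\]
where the function $a$ satisfies $a\ge1$ everywhere and $a=e^\lambda$ on $L(D)$. Put $F=GLg$.

\emph{Step 3: bounded orbits.} Let $(z_i)_{i\in\Z}$ be a bounded orbit of $F$. If $|x(z_i)|>1$, then $g(z_i)=z_i$ and $|x(z_{i+1})|\ge\mu|x(z_i)|$. By iteration the orbit would be unbounded.

If $|y(z_i)|>1$, then $|y(g(z_{i-1}))|\ge\mu|y(z_i)|>1$. Since $g(D)\subset D$, the point $z_{i-1}$ lies outside $D$, so $g$ fixes it. Thus $|y(z_{i-1})|\ge\mu|y(z_i)|$, and again the orbit would be unbounded.

So the orbit lies in $D$, and $a=e^\lambda$ at every point $Lg(z_i)$. It follows that every $z_i$ lies in
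\[
\{z\in D:\ |y(z)|\le e^{-\lambda},\ |x(g(z))|\le e^{-\lambda}\}.
\]
By \eqref{eq:g}, these compact sets decrease to $Z(\varphi)$ as $\lambda\to\infty$. Hence they lift to $X$ for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}(2)]
Take $f_1$ and $L$ from Lemma \ref{lem:linear}, and $F$ from Lemma \ref{lem:horseshoe}. Let $m_\varepsilon$ be fibrewise multiplication by $\varepsilon$. It commutes with $L$. So, for $F_\varepsilon=m_\varepsilon Fm_\varepsilon^{-1}$, the fibre-preserving map $L^{-1}F_\varepsilon$ is the identity outside an $O(\varepsilon)$-neighbourhood of $\Lambda$, and tends to the identity uniformly.

Extend $L^{-1}F_\varepsilon$ by the identity to $\mathcal M$, and put $f=f_1\circ(L^{-1}F_\varepsilon)$. This is a diffeomorphism if $F$ is, and $f\to f_1$ uniformly as $\varepsilon\to0$.

Since $K(f_1)=\Lambda$, for small $\varepsilon$ the set $K(f)$ lies in a fixed small neighbourhood of $\Lambda$ on which $f=F_\varepsilon$. It therefore consists of bounded orbits of $F_\varepsilon$, and so it lifts to $X$. The change of tubular coordinates does not matter, because any two tubular projections are homotopic near $\Lambda$.
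\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
(a) By the theorem of Kan and Thurston \cite{KT}, there is an acyclic map $p:X\to\Lambda$ with $X$ aspherical. By Lemma \ref{lem:join} and Theorem \ref{thm:lift}(2), we can make $K$, and hence a neighbourhood $N$ of $K$, lift to $X$. Every map $S^k\to N$ with $k\ge2$ then becomes null-homotopic in $\Lambda\simeq E$.

(b) Let $u=1$, and apply Theorem \ref{thm:lift}(1) with $X$ an open neighbourhood of $K$. We obtain a smooth admissible $\varphi$ on $S^1\times\R$ whose zero set lifts to $X$. After a small change, $Z(\varphi)$ is a finite union of disjoint embedded circles separating the two ends of the annulus. One of these circles has degree $\pm1$, and its lift gives the required loop.

For $u=2$, identify the fibres of $E^u$ with $\mathbb C$ and consider
\[
(z^3-8e^{i\theta})\,\overline{(z^2-e^{i\theta})}.
\]
For large $|z|$ this is asymptotic to $|z|^4z$, so it can be interpolated to $z$ without creating zeros. Its zero set $X$ is the disjoint union of a connected threefold cover and a connected twofold cover of $S^1$. In a neighbourhood of $K$ that lifts to $X$, every loop has degree divisible by $2$ or by $3$.

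(c) Add a small handle to the zero section of $S^2\times\R$. The resulting torus has degree one over $S^2$ and separates the two ends. It is therefore the zero set of an admissible map, and Lemma \ref{lem:zero} applies.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Take $\tau$ from Proposition \ref{prop:tau}. In case (a), finitely many generators extend to a common neighbourhood, so Corollary \ref{cor:mult} applies. In case (b), we have $f^{m*}b=b$ and $f^{m*}\tau(b)=\tau(f^{m*}b)=\tau(b)$. So \eqref{eq:mix} says that $\tau$ is multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mfd}(1)]
Take $R=\Z$. The manifold $K$ is an absolute neighbourhood retract. So some compact neighbourhood $N$ has a retraction onto $K$ which is homotopic in $E$, relative to $K$, to the inclusion of $N$. Hence $H^*(N;\cL)\to H^*(K;\cL)$ is onto for every $\cL$. By Corollary \ref{cor:mult}, $\tau$ is multiplicative for all local coefficients.

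Let $\omega$ be the orientation system of $\Lambda$. By Poincar\'e duality, $H^c(K;\omega)$ is $\Z$ if $\pi^*\omega$ is isomorphic to the orientation system of $K$, and is $\Z_2$ otherwise. Since $\tau\pi^*=\id$, it contains $H^c(\Lambda;\omega)=\Z$ as a direct summand. So the first case holds, and $\pi^*$ is bijective on this group.

Put $\cQ=\omega\otimes\Q/\Z$. Top-degree cohomology is right exact in the coefficients. Hence $\pi^*$, and therefore $\tau$, is an isomorphism between the groups $H^c(\,\cdot\,;\cQ)\cong\Q/\Z$.

Now let $\cL$ be arbitrary, and let $0\ne a\in H^k(K;\cL)$. Put $\cL^\vee=\operatorname{Hom}(\cL,\cQ)$, with evaluation map $\operatorname{ev}:\cL\otimes\cL^\vee\to\cQ$. Poincar\'e duality and the injectivity of $\Q/\Z$ give
\[
H^k(K;\cL)\cong H_{c-k}(K;\cL\otimes\omega),\qquad
H^{c-k}(K;\cL^\vee)\cong\operatorname{Hom}\big(H_{c-k}(K;\cL\otimes\omega),\Q/\Z\big).
\]
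So there is $b\in H^{c-k}(K;\cL^\vee)$ with $\operatorname{ev}_*(a\smile b)\ne0$. By naturality and multiplicativity,
\[
\operatorname{ev}_*\big(\tau(a)\smile\tau(b)\big)=\tau\big(\operatorname{ev}_*(a\smile b)\big)\ne0 .
\]
Thus $\tau$ is injective, and so $\pi^*$ is bijective for every $\cL$. Applying this to the systems $\operatorname{Hom}(\cL,\Q/\Z)$ shows that $\pi_*$ is bijective on homology with every local system.
\end{proof}

\subsection{Realization of acyclic maps}

\begin{proof}[Proof of Theorem \ref{thm:mfd}(2)]
Since $\dim E^s>2c$, the map $p:M\to\Lambda\subset E^s$ can be approximated by an embedding. We may therefore assume that $M\subset E^s\cap\{|y|<1/2\}$ and $p=\pi|_M$. Put
\[
W=\{(\theta;x,y)\in D:(\theta;y)\in M\}\cong B(p^*E^u).
\]
Forgetting $y$ on $D^-$ gives a homotopy equivalence $D^-\cup W\to M^{E^u}$ over $\Lambda$. By Lemma \ref{lem:join}, the inclusion $D^-\cup W\subset D$ is a homotopy equivalence. Since both spaces are compact absolute neighbourhood retracts, there is a strong deformation retraction $\rho_t$ of $D$ onto $D^-\cup W$, with $\rho_0=\id$.

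Let $L_t(\theta;x,y)=(\theta;2x,ty)$, and put $f=L_1\rho_1$. The homotopy $L_{1-t}\rho_1$, followed by $L_0\rho_{1-t}$, shows that $\cov$ strictly, with $\eta=\id$. We have $f(D)\cap D\subset W$, and $f=L_1$ on $W$. Hence $K=W\cap\{x=0\}=M$.
\end{proof}

For (3) we use the $s$-cobordism theorem \cite{Ker,Mil2} in its relative form. Consider a compact smooth $h$-cobordism of dimension at least six between manifolds with boundary, which is a product along the boundaries. If the Whitehead group of its fundamental group vanishes, then that product structure extends over the whole cobordism.

\begin{proof}[Proof of Theorem \ref{thm:mfd}(3)]
Keep the embedding of $M$ from (2). We construct a Morse--Bott function with critical set $M$ that equals $Q=|x|^2-|y|^2$ outside a compact set.

\emph{Step 1: a cobordism.} Put
\[
C=\{|Q|\le1,\ |x||y|\le1\},\qquad C^-=C\cap\{Q=1\},\qquad C^+=C\cap\{Q=-1\}.
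\]
This is a cobordism from $C^-$ to $C^+$. It is a product along the side $\{|x||y|=1\}$, with $Q$ as the interval coordinate. Moreover, $C\simeq\Lambda$, $C^-\simeq S(E^u)$ and $C^+\simeq S(E^s)$.

The set $W'=\{(\theta;x,y)\in C:(\theta;y)\in M\}$ is a disc bundle over $M$, of codimension $s$ in $C$, with boundary in the interior of $C^-$. Exactly as in (2), the inclusion $C^-\cup W'\subset C$ is a homotopy equivalence.

Let $C_1$ be the union of a collar of $C^-$ and a thin tubular neighbourhood of $W'$, with corners smoothed. Thus $C_1$ is the collar with a bundle of $u$-handles over $M$ attached. The standard Morse function on a handle \cite[Theorem 3.12]{Mil} is invariant under $O(u)\times O(s)$. So it defines a Morse--Bott function on $C_1$ which is constant on each end and has critical set $M$. Let $C_2$ be the closure of $C\setminus C_1$, and let $J=C_1\cap C_2$.

\emph{Step 2: $C_2$ is a product.} The sets $C\setminus(C^-\cup W')$ and $C_1\setminus(C^-\cup W')$ deformation retract onto $C_2$ and $J$, respectively. Since $s\ge3$, removing $W'$ changes neither connectedness nor $\pi_1$. Also $C_1\subset C$ is a homotopy equivalence. Therefore the inclusions identify the fundamental groups of $J$, $C_1$, $C_2$ and $C$ with $\Gamma=\pi_1(\Lambda)$. The same is true of $C^+$, again because $s\ge3$. By excision,
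\[
H_*(C_2,J;\Z\Gamma)=H_*(C,C_1;\Z\Gamma)=0 .
\]
So $J\subset C_2$ is a homotopy equivalence. By Poincar\'e--Lefschetz duality, so is $C^+\subset C_2$. Since $\dim C_2=c+u+s\ge6$, the cobordism $C_2$ is a product, compatibly with its side.

Glue the function on $C_1$ to the product coordinate on $C_2$. This gives a Morse--Bott function $\Phi$ on $C$, with critical set $M$, which equals $Q$ near $\partial C$. Extend it by $Q$ to all of $E$.

\emph{Step 3: the flow.} Let $\kappa:E\to[0,1]$ be smooth, compactly supported and equal to $1$ on $C$. Put
\[
\xi=\kappa\nabla\Phi+(1-\kappa)\xi_0 .
\]
Since $\xi_0Q>0$ off $\Lambda$, the function $\Phi$ increases strictly along $\xi$ off $M$. Both limit sets of a bounded orbit therefore lie in $M$. But $M$ is connected, so $\Phi$ is constant on it. Hence the bounded orbits are exactly the points of $M$. These form a normally hyperbolic manifold of equilibria, because $\Phi$ is Morse--Bott.

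Given $\delta>0$, choose $\varepsilon$ so small that $(m_\varepsilon)_*\xi=\xi_0$ outside the $\delta$-neighbourhood of $\Lambda$. Multiply this field by a smooth function with values in $(0,1]$, which equals $1$ outside the $2\delta$-neighbourhood and is sufficiently small on the $\delta$-neighbourhood. The result is $O(\delta)$-close to $\xi_0$. Its bounded orbits form the normally hyperbolic manifold of equilibria $m_\varepsilon(M)$.

For small $\delta$, its time-one map $f$ is close on $D$ to that of $\xi_0$, and so satisfies a strict covering relation with $\eta=\id$. A full orbit of $f$ in $D$ lies on a bounded orbit of the flow. Therefore $K(f)=m_\varepsilon(M)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

For maps, the lifting obstructions that survive the breakdown of a NHIM are exactly those that survive the fibrewise join with its unstable sphere bundle. For flows, and for invariant sets with finitely generated cohomology, a multiplicative constraint appears as well. Among manifolds of the original dimension, this constraint allows only acyclic maps, and for saddles with enough stable directions all of them occur.

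Some questions remain. We do not know the exact criterion for diffeomorphisms when neither normal bundle embeds in the other. The exact lifting criterion for flows is also open; by Theorem \ref{thm:ring} and Corollary \ref{cor:ex}(c), it differs from the one for maps. Finally, it would be interesting to obtain analogous criteria for the intersections of stable and unstable sets, whose study is proposed in \cite{SC}.

\end{document}
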